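# The non-self-adjoint inverse Sturm–Liouville problem without a solvability condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known characterizations of the spectral data of Sturm–Liouville problems with complex coefficients assume that an auxiliary linear equation is solvable at every point of the interval. We remove this assumption. Every collection of complex data with the standard asymptotics belongs to exactly one problem, provided the potential may have finitely many poles $\nu(\nu+1)/(x-a)^2$ with integer $\nu$. The result covers potentials in $W_2^{-1}$, multiple eigenvalues, and polynomials of the spectral parameter in both boundary conditions. The poles are absent on an open dense set of data, where the solution depends holomorphically on the data. For real data we count the poles by an inertia formula. This gives an explicit solvability criterion for real problems with arbitrary real polynomials.

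## 1. Introduction

Consider
$$-y''+qy=\lambda y,\qquad 0<x<\pi, \tag{1}$$
where $q=\sigma'$ and $\sigma\in L^2(0,\pi)$ is complex-valued. At each endpoint, require $(y,\,y'-\sigma y)$ to be proportional to a given pair of coprime polynomials in $\lambda$. We call such problems *classical*. The basic question is which sequences $\{\lambda_n,\alpha_n\}$ are their eigenvalues and weight numbers.

**Known results.** In the self-adjoint case, asymptotics and positivity of the weights are necessary and sufficient. This is due to Gelfand and Levitan [12], to Hryniv and Mykytyuk [16] for $q\in W_2^{-1}$, and to Guliyev [14, 15] for rational Herglotz boundary conditions and inverse-square singularities at the endpoints.

For complex coefficients, the known characterizations also require the "main equation" to be uniquely solvable for every $x\in[0,\pi]$. See [11, Theorem 1.6.3], [4, Theorem 5.9] and [5]. Bondarenko [5] verified this requirement for real eigenvalues and weights satisfying half-plane conditions. The possible Dirichlet spectra, without prescribed weights, are described in [1].

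With polynomials in one boundary condition, Chitorkin and Bondarenko proved local solvability and stability, first for simple eigenvalues [7] and then for multiple ones [8]. In [6] they obtained solvability and uniform stability under a bound on the inverse of the main operator, together with some non-solvability conditions.

**New results.** We determine what happens for all data.

- Theorem A gives a bijection between all data with the right asymptotics and an explicit class of problems with finitely many poles.
- Theorem B shows that the classical problem is solvable, and stable, on an open dense set of data.
- Theorem C identifies the poles with the points where the Gelfand–Levitan equation degenerates. It also characterizes the data of real classical problems, with no Herglotz assumption.

For general complex data we do not claim a finite test for the absence of interior poles.

**Sources of the method.** Darboux transformations of boundary value problems go back to Crum [9] and were developed in [3, 14, 15]. Our index of a boundary condition extends Guliyev's, and positive Hankel matrices of the kind used below appear in [14]. Poles with trivial monodromy are familiar for meromorphic potentials [10], and Grinevich and Novikov [13] related them to negative squares. Interior singularities also occur in the theory of real indefinite canonical systems [17, 18]. Generic solvability has a precedent in inverse scattering [2], and Section 6 follows the analytic approach of [19].

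Our main tool is a class of poles that makes sense for complex $W_2^{-1}$ potentials and is preserved by every Darboux transformation. Within this class, local solvability implies global solvability.

## 2. Definitions and results

Write $\lambda=\rho^2$, $\tau=|\operatorname{Im}\rho|$ and $W(y,z)=yz'-y'z$. Call $q$ *regular* at a point if $q=\sigma'$ with $\sigma\in L^2$ near that point. There, solutions of (1) are understood in the usual sense [20], with $y$ and $y'-\sigma y$ absolutely continuous. If $y$ and $z$ are solutions with parameters $\lambda$ and $\mu$, then
$$W(y,z)'=(\lambda-\mu)yz. \tag{2}$$

### Poles

Fix $a\in[0,\pi]$ and put $t=x-a$. Let $I$ be a closed interval that is a neighbourhood of $a$ in $[0,\pi]$; we shrink it when necessary. Let $H=W_2^1(I)$, with the Banach algebra norm $\|g\|=\max|g|+\|g'\|_{L^2}$. For $s\in\mathbb Z$, let $\mathcal F_s$ be the set of series
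$$y(x,\lambda)=\sum_{k\ge0}\lambda^ky_k(x),\qquad y_k=t^{s+2k}g_k,\quad g_k\in H,\quad \|g_k\|^{1/k}\to0 .$$

A *frame of exponent $s$* at $a$ is a pair $(e,f)\in\mathcal F_s\times\mathcal F_{1-s}$ that solves (1) on $I\setminus\{a\}$ and has $W(e,f)=1$. Then $(f,-e)$ is a frame of exponent $1-s$. We write $(\theta,\xi)$ for a frame of exponent $-\nu\le0$.

**Definition.** An *equation with poles* consists of:

- a finite set $X\subset[0,\pi]$;
- a potential $q$ that is regular on $[0,\pi]\setminus X$;
- at each $a\in X$, an integer $\nu(a)\ge1$ and a frame $(\theta,\xi)$ of exponent $-\nu(a)$.

Its *solutions* are the solutions of (1) off $X$ that have the form $A\theta+B\xi$ near each $a\in X$, with the same constants $A,B$ on both sides of $a$. Equations with the same solutions are identified. We put $\nu(a)=0$ for $a\notin X$.

Lemma 3 makes this class explicit. Its potentials are exactly those given off $X$ by
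$$q=\sum_{a\in X}\frac{\nu(a)(\nu(a)+1)}{(x-a)^2}+\sigma',\qquad\sigma\in L^2(0,\pi). \tag{3}$$
For a given $q$, the possible matchings at an interior pole are parametrized by polynomials in $\lambda$ of degree at most $\nu(a)$. Regular points have frames of exponent $0$.

The solutions at each $\lambda$ form a two-dimensional space, and their Wronskians are constant on all of $[0,\pi]\setminus X$. Solutions with entire Cauchy data at one regular point are entire in $\lambda$, since their coefficients in a frame are Wronskians. In particular, an equation is determined by its solutions for $\lambda$ outside a discrete set.

### Problems and their data

A *problem* $L$ is an equation with poles together with two families of solutions $\varphi(x,\lambda)$ and $\psi(x,\lambda)$, each given up to a constant factor. We require that near $0$
$$\varphi=r_1(\lambda)\theta+r_2(\lambda)\xi$$
with coprime polynomials $r_1,r_2$, and we require the same of $\psi$ near $\pi$. The boundary conditions are $y\in\mathbb C\varphi$ and $y\in\mathbb C\psi$. The *index* at $0$ is
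$$m=\max\{2\deg r_1+\nu(0),\ 2\deg r_2-\nu(0)-1\},\qquad\deg0=-\infty .$$
The index $m'$ at $\pi$ is defined in the same way.

The classical problems are those with $X=\emptyset$, and they have $m,m'\ge-1$. The Dirichlet and Robin conditions have indices $-1$ and $0$. The problems of [7] have $m=0$ and $m'=2M_1$, where $M_1$ is the degree of their polynomial $r_1$.

The eigenvalues are the zeros of $\Delta=W(\psi,\varphi)$; we will see that $\Delta\not\equiv0$. By Bézout's identity there is an entire family of solutions $\chi$ with $W(\varphi,\chi)=1$. Write
$$\psi=\beta\varphi-\Delta\chi=-\Delta\,(\chi+M\varphi),\qquad M=-\beta/\Delta. \tag{4}$$
The entire functions $\beta$ and $\Delta$ have no common zero. A different choice of $\chi$ changes $M$ by an entire function.

The *spectral data* $S(L)$ are the principal parts of $M$ at its poles. At a simple eigenvalue the principal part is $\alpha_n/(\lambda-\lambda_n)$. In the setting of [7, 8], $M$ is the Weyl function and these are the usual data.

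Let $\mathcal S_{m,m'}$ be the set of all systems of principal parts whose poles $\lambda_1,\lambda_2,\dots$, repeated according to order, and whose residues satisfy, for large $n$,
$$\sqrt{\lambda_n}=\rho_n^0+\varkappa_n,\qquad \alpha_n=\frac2\pi n^{-2m}(1+\varkappa_n'),\qquad \rho_n^0:=n-1-\frac{m+m'}2, \tag{5}$$
with $(\varkappa_n),(\varkappa'_n)\in\ell^2$. Replacing $\varphi$ by $c\varphi$ divides the data by $c^2$. We always normalize $\varphi$, up to sign, by the constant $2/\pi$ in (5). For classical problems this means that the leading coefficient which determines $m$ is $\pm1$.

**Theorem A.** *For all $m,m'\in\mathbb Z$, the map $L\mapsto S(L)$ is a bijection from the problems with indices $(m,m')$ onto $\mathcal S_{m,m'}$.*

The set $\mathcal S_{m,m'}$ is a complex Hilbert manifold. Near a given point, take $N$ large and write the sum of the principal parts at $\lambda_1,\dots,\lambda_N$ as $P/Q$, with $Q$ monic of degree $N$. The coordinates are the $2N$ free coefficients of $P,Q$ and the sequence $(\varkappa_n,\varkappa_n')_{n>N}$. Thus multiple eigenvalues are allowed to split. Classical problems are parametrized by $\sigma\in L^2$ with $\int\sigma=0$ and by the coefficients of the normalized boundary polynomials.

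**Theorem B.** *Let $m,m'\ge-1$, and let $\mathcal C\subset\mathcal S_{m,m'}$ be the set of data of classical problems.*

1. *The set $\mathcal C$ is open. The inverse spectral map is holomorphic on it, hence locally Lipschitz.*
2. *The set $\mathcal C$ is dense. More precisely, every $S\in\mathcal S_{m,m'}$ has a finite set $Z$ of simple poles such that Lebesgue-almost every choice of the residues at $Z$, with all other data fixed, gives a point of $\mathcal C$.*

For $m=0$ and even $m'$, openness and the Lipschitz estimate are the results of [7, 8].

To locate the poles, put
$$\langle g,h\rangle=\sum\operatorname{Res}(Mgh),$$
summed over the eigenvalues. Let $\mathcal B_a$ be the space of entire functions $g$ such that $g(\rho^2)$ has exponential type at most $a$ and $(1+|\rho|)^{-m}g(\rho^2)\in L^2(\mathbb R)$. Define the Hankel matrices
$$G_0=\big(\langle\lambda^j,\lambda^k\rangle\big)_{0\le j,k<m/2},\qquad G_\pi=\big(\langle\lambda^j/\beta,\lambda^k/\beta\rangle\big)_{0\le j,k<m'/2}.$$
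Empty matrices count as invertible. For simple spectrum the entries are
$$\sum_n\alpha_n\lambda_n^{j+k}\qquad\text{and}\qquad\sum_n\frac{\lambda_n^{j+k}}{\alpha_n\Delta'(\lambda_n)^2}.$$
Up to a constant, $\Delta$ is the canonical product over the eigenvalues. So both matrices are explicit in terms of the data.

Put $g^\#(\lambda)=\overline{g(\bar\lambda)}$, and call $S$ *real* if $S^\#=S$. In that case we scale $\Delta$ to be real. Let $\kappa_0,\kappa_\pi$ be the numbers of negative eigenvalues of $G_0,G_\pi$. Let $\kappa$ be the number of negative squares of the Hermitian form $[g,h]=\langle g,h^\#\rangle$ on germs supported at finitely many eigenvalues. For simple spectrum,
$$\kappa=\#\{n:\lambda_n\in\mathbb R,\ \alpha_n<0\}+\#\{n:\operatorname{Im}\lambda_n>0\}.$$

**Theorem C.** *Let $m,m'\ge-1$, and let $L$ be the problem with data $S\in\mathcal S_{m,m'}$.*

1. *A point $a\in[0,\pi]$ is a pole if and only if $\langle\cdot,\cdot\rangle$ is degenerate on $\mathcal B_a$.*
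2. *An endpoint $a\in\{0,\pi\}$ is a pole if and only if $G_a$ is singular.*
3. *If $S$ is real and $G_0,G_\pi$ are invertible, then*
$$\sum_{a\in X}\lceil\nu(a)/2\rceil=\kappa-\kappa_0-\kappa_\pi .$$

*Consequently, $S$ is the data of a classical problem with real coefficients if and only if $S$ is real, $G_0$ and $G_\pi$ are invertible, and $\kappa=\kappa_0+\kappa_\pi$.*

For $m=0$, the space $\mathcal B_a$ consists of the cosine transforms of $L^2(0,a)$, and $\langle\cdot,\cdot\rangle$ is the bilinear form of the Gelfand–Levitan operator on $(0,a)$. So for arbitrary complex data that operator degenerates at only finitely many $a$.

## 3. Local analysis

The definition of $\mathcal F_s$ gives
$$\mathcal F_r\mathcal F_s\subset\mathcal F_{r+s},\qquad\mathcal F_{s+1}\subset\mathcal F_s,\qquad\lambda\mathcal F_s\subset\mathcal F_{s-2}.$$
Each $\mathcal F_s$ is invariant under $\lambda\mapsto\lambda+\mu$. Indeed, the new coefficients $\tilde g_j$ satisfy $\sum R^j\|\tilde g_j\|\le\sum(R+\|\mu t^2\|)^k\|g_k\|<\infty$ for every $R$.

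**Lemma 1.**

(a) If $y\in t^rH$, $z\in t^{r'}H$ and $r+r'>1$, then $W(y,z)\in tL^2$. Hence any finite one-sided limit at $a$ of a finite sum of such Wronskians is $0$.

(b) Let $s\ne0$ be an integer, and let $U'=t^{s-1}g$ on $I\setminus\{a\}$ with $g\in H$. If $s<0$, then $U\in t^sH$. If $s>0$ and $U\to0$ at $a$, then $U\in t^sH$ and $\|t^{-s}U\|\le\|g\|/s$.

*Proof.* Part (a) follows from $1/t\notin L^2$ and
$$W(t^rg,t^{r'}h)=t^{r+r'-1}\big((r'-r)gh+tW(g,h)\big). \tag{6}$$

For (b), regard all functions as functions of $t$. If $s>0$, then $t^{-s}U=\int_0^1r^{s-1}g(rt)\,dr$, and Minkowski's inequality gives the bound.

If $s<0$, integration by parts on a side $0<t\le b$ gives
$$t^{-s}U=\frac gs+ct^{-s}+\frac{th}s,\qquad h(t)=t^{-s-1}\int_t^br^sg'(r)\,dr .$$
Here $|h(t)|\le\int_t^b|g'(r)|\,dr/r$, so $h\in L^2$ by Hardy's inequality. Also $(th)'=-sh-g'\in L^2$. Thus $t^{-s}U\in W_2^1(0,b)$, with limit $g(0)/s$ at $t=0$. The other side gives the same limit. ∎

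**Lemma 2.** Let $(e,f)$ be a frame of exponent $s$, and let $w=e(\cdot,\mu)$.

(a) We have $w=t^sg$, where $g\in H$ and $g(a)\ne0$.

(b) We have $W(w,e)/(\lambda-\mu)\in\mathcal F_{2s+1}$ and $W(w,f)=1+(\mu-\lambda)\int_a^xwf\in\mathcal F_0$.

(c) A family $y=A(\lambda)e+B(\lambda)f$ lies in $\mathcal F_{-m}$ if and only if $A,B$ are polynomials with $2\deg A-s\le m$ and $2\deg B+s-1\le m$.

*Proof.* By shift invariance, assume $\mu=0$. Part (a) follows from (6) and $W(e_0,f_0)=1$.

(b) We have $W(w,e)=\lambda\sum\lambda^kU_k$ with $U_k=W(e_0,e_{k+1})$. By (2),
$$U_k'=-e_0e_k\in t^{2s+2k}H.$$
If $s+k\ge0$, then $U_k$ has one-sided limits at $a$, and they vanish by Lemma 1(a). Since $2s+2k+1\ne0$, Lemma 1(b) applies for every $k$ and proves the first claim. In the same way $W(e_0,f_k)\to0$ for $k\ge1$, which gives the second claim.

(c) We have $A=W(y,f)$ and $B=W(e,y)$. If $y\in\mathcal F_{-m}$, their Taylor coefficients beyond the stated degrees are constants lying in $tL^2$, so they vanish. The converse follows from the inclusions above. ∎

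By (c), two frames of exponent $-\nu$ that span the same solutions are related by
$$\tilde\xi=c\xi,\qquad\tilde\theta=c^{-1}\theta+p(\lambda)\xi,\qquad\deg p\le\nu. \tag{7}$$
For $y=Ae+Bf$, define
$$\mathbf v_a(y)=(A\rho^{-s},\ B\rho^{s-1})^T .$$
By (7), a change of frame multiplies $\mathbf v_a(y)$ by a matrix $C+O(1/\rho)$, where $C$ is constant, invertible, and diagonal or antidiagonal. The index is characterized by $|\mathbf v_0(\varphi)|\asymp|\rho|^m$ as $\rho\to\infty$. So it does not depend on the frame.

**Lemma 3.**

(a) A regular point has a frame of exponent $0$. Conversely, a frame of exponent $0$ or $1$ solves an equation that is regular at $a$.

(b) The potentials of equations with poles are exactly those in (3).

(c) Fix $q$ and one frame at an interior pole. All possible matchings arise by adding $p(\lambda)\xi$ to $\theta$ on the side $t>0$, with $\deg p\le\nu$.

*Proof.* (a) Take a solution $w$ at $\lambda=0$ with $w(a)=1$. Put $\theta_0=w$ and $\xi_0=w\int_a^xw^{-2}$. Continue both sequences by
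$$y_{k+1}=-w\int_a^x\Big(w^{-2}\int_a^{\,\cdot}wy_k\Big). \tag{8}$$
By Lemma 1(b), the norms $\|g_k\|$ decay factorially, and we obtain a frame. In this frame the coefficients of a solution $y$ are $y(a)$ and $W(w,y)(a)$.

Conversely, let $(e,f)$ have exponent $0$, and put $w=e_0$ and $u=w'/w\in L^2(I)$. By Lemma 2(b), for $y=e,f$ the identity $W(w,y)'=-\lambda wy$ holds across $a$. This is (1) with the regular potential $u'+u^2$. For exponent $1$, apply this to $(f,-e)$.

(b) Put $j=2\nu+2$. Given a frame, Lemma 2(a) yields $\xi_0'/\xi_0=(\nu+1)/t+v$ with $v\in L^2$. Therefore
$$q-\nu(\nu+1)t^{-2}=v'+v^2+jv/t .$$
By Hardy's inequality, the right side has a primitive in $L^2$ on each side of $a$.

Conversely, suppose the left side is $\sigma'$ with $\sigma\in L^2$. It suffices to solve
$$v=\sigma-jt^{-j}\int_0^tr^{j-1}\sigma\,dr-t^{-j}\int_0^tr^jv^2\,dr .$$
For small $I$, Hardy's inequality and the contraction principle give a solution in $L^2(I)$. Put
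$$w=\xi_0=t^{\nu+1}\exp\int_a^xv,\qquad\theta_0=-w\int w^{-2},$$
and apply (8). In the finitely many steps where the outer integral diverges at $a$, take any primitive. The power of $t$ in those integrands is even, so Lemma 1(b) applies. We obtain $\theta\in\mathcal F_{-\nu}$ and $\xi\in\mathcal F_{\nu+1}$. Lemma 1(a) gives $W(\theta,\xi)=W(\theta_0,\xi_0)=1$.

(c) Two frames for the same $q$ satisfy (7) on each side of $a$. The two constants $c$ agree, because $t^{-\nu-1}\tilde\xi$ is continuous. Conversely, $1_{t>0}\,\lambda^i\xi\in\mathcal F_{-\nu}$ for $i\le\nu$, because $1_{t>0}\,t^{2\nu+1-2i}\in H$. ∎

## 4. Darboux transformations

Call a nonzero solution $A\theta+B\xi$ *small* at $a$ if $A=0$, and *large* otherwise. At a regular point, small means that the solution vanishes there.

**Lemma 4.** Let $w\ne0$ be a solution at $\mu$ of an equation with poles. Put $u=w'/w$ and $Dy=y'-uy$. There is an equation with poles whose solutions for $\lambda\ne\mu$ are exactly the functions $Dy$. Its orders are
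$$\hat\nu(a)=\begin{cases}\nu(a)+1,&w\text{ small at }a,\\ \max(\nu(a)-1,0),&w\text{ large at }a.\end{cases} \tag{9}$$
The function $1/w$ solves it at $\mu$, and the transformation by $1/w$ returns the original equation.

*Proof.* At each $a$ there is a frame $(e,f)$ with $w=e(\cdot,\mu)$. Up to scaling it is $(\xi,-\theta)$ if $w$ is small, and $(\theta+c\xi,\xi)$ if $w$ is large. Its exponent $s$ is $\nu+1$ or $-\nu$, respectively. By Lemma 2(a) and compactness, $w$ has finitely many zeros.

Away from these zeros and from $X$, we have
$$(d/dx+u)Dy=(\mu-\lambda)y,\qquad W(Dy,Dz)=(\lambda-\mu)W(y,z) \tag{10}$$
for solutions $y,z$ at $\lambda$. Hence $Dy$ solves (1) with the potential $\mu-u'+u^2$.

Since $Dy=W(w,y)/w$, Lemma 2 gives
$$\hat e=\frac{De}{\lambda-\mu}\in\mathcal F_{s+1},\qquad\hat f=Df\in\mathcal F_{-s}.$$
By (10), this is a frame of exponent $s+1$. These frames define the new equation and give (9). Points with $\hat\nu=0$ are regular by Lemma 3(a). Finally, $\hat f(\cdot,\mu)=1/w$, and (10) gives the inverse transformation. ∎

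The transformation extends to problems. Put $\varepsilon=1$ if $\varphi(\cdot,\mu)\in\mathbb Cw$, and $\varepsilon=0$ otherwise. Define $\varepsilon'$ in the same way for $\psi$, and set
$$\hat\varphi=(\lambda-\mu)^{-\varepsilon}D\varphi,\qquad\hat\psi=(\lambda-\mu)^{-\varepsilon'}D\psi .$$
We have $D(Ae+Bf)=(\lambda-\mu)A\hat e+B\hat f$, and we divide by $\lambda-\mu$ exactly when $B(\mu)=0$. So the new boundary polynomials are again coprime. Moreover,
$$\hat{\mathbf v}_a(Dy)=\rho\,\operatorname{diag}(1-\mu/\lambda,\,1)\,\mathbf v_a(y),\qquad\hat\Delta=(\lambda-\mu)^{1-\varepsilon-\varepsilon'}\Delta. \tag{11}$$
The new indices are $m+1-2\varepsilon$ and $m'+1-2\varepsilon'$. By (10), the transformation by $1/w$ returns the original problem.

**Lemma 5.** Fix $\mu$. For a problem $L$ and $c\in\mathbb C$, let $L_c$ be its transform by $w_c=(\chi+c\varphi)(\cdot,\mu)$.

(a) For almost every $c$, the solution $w_c$ is large at every point.

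(b) If $\Delta\not\equiv0$, then for $L_c$ one may take $M_c=(M-c)/(\lambda-\mu)$.

(c) Every problem $\hat L$ has the form $L_c$, where $L$ is the transform of $\hat L$ by $\hat\varphi(\cdot,\mu)$.

*Proof.* (a) Each pole excludes at most one value of $c$. The regular points exclude the values of $-\chi(x,\mu)/\varphi(x,\mu)$. These lie on countably many rectifiable arcs, which have planar measure zero.

(b) Here $\hat\varphi=D\varphi$. The family $\hat\chi=D(\chi+c\varphi)/(\lambda-\mu)$ is entire, and $W(\hat\varphi,\hat\chi)=1$. The claim follows from
$$D(\chi+M\varphi)=(\lambda-\mu)\hat\chi+(M-c)\hat\varphi .$$

(c) Write $\hat\varphi=Ae+Bf$ in a frame with $e(\cdot,\mu)=\hat\varphi(\cdot,\mu)$. Then $A(\mu)=1$. So the left solution of $L$ at $\mu$ is not proportional to $\hat f(\cdot,\mu)=1/\hat\varphi(\cdot,\mu)$. The latter is therefore a multiple of some $w_c$, and it transforms $L$ back to $\hat L$. ∎

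**Example.** For the Dirichlet problem with $q=0$, take $\varphi=\rho^{-1}\sin\rho x$ and $\chi=-\cos\rho x$, so that $M=\rho\cot\rho\pi$. With $\mu=0$ and $c=1/a$, where $a\ne0,\pi$, we obtain the potential $2/(x-a)^2$ and the data
$$\lambda_n=(n-1)^2,\qquad\alpha_1=\frac1\pi-\frac1a,\qquad\alpha_n=\frac2\pi\quad(n\ge2).$$
The pole lies in $(0,\pi)$ exactly when $\alpha_1<0$. By Theorem A, no classical problem has those data.

## 5. The direct problem and uniqueness

Let $\Gamma_N$ be the circle $|\lambda|=(\rho_N^0+\frac12)^2$.

**Proposition 6.** Every problem with indices $(m,m')$ has the following properties.

(a) For each $a$ and large $|\rho|$,
$$|\mathbf v_a(\varphi)|\lesssim|\rho|^me^{a\tau},\qquad|\mathbf v_a(\psi)|\lesssim|\rho|^{m'}e^{(\pi-a)\tau}.$$

(b) For $a>0$, both components of $\mathbf v_a(\varphi)$ have modulus $\asymp|\rho|^me^{a\tau}$ as $\lambda\to-\infty$.

(c) For large $|\rho|$ we have $|\Delta|\lesssim|\rho|^{m+m'+1}e^{\pi\tau}$. The reverse estimate holds on $\Gamma_N$ for large $N$.

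(d) After $\varphi$ is rescaled, $S(L)\in\mathcal S_{m,m'}$.

*Proof.* By Lemma 5(a) and (9), finitely many transformations $L\mapsto L_c$ remove all poles. By (11) and Lemma 5(b), the assertions for $L_c$ imply those for $L$. So we may assume that $L$ is classical.

By Lemma 5(a) there is a zero-free solution $w$ at $\lambda=0$. With $u=w'/w\in L^2$, the vector $\mathbf v_x(y)=(y,\,(y'-uy)/\rho)^T$ satisfies
$$\mathbf v'=(\rho J+u\Sigma)\mathbf v,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Since $\Sigma J=-J\Sigma$, the $k$-th Picard term of the fundamental matrix $Y$ is
$$\int_{0<t_1<\dots<t_k<x}e^{\rho J(x-2t_k+2t_{k-1}-\dots\pm2t_1)}\,\Sigma^k\prod_iu(t_i)\,dt .$$
Use the bracket in the exponent as a variable in place of $t_1$. By Minkowski's inequality, the resulting kernel has $L^2$ norm at most $\|u\|_2\|u\|_1^{k-1}/(k-1)!$. Hence
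$$Y(x,\rho)=e^{\rho xJ}+\int_{-x}^xe^{\rho sJ}K(x,s)\,ds, \tag{12}$$
where $K(x,\cdot)\in L^2$ is holomorphic in $u$ and bounded uniformly in $x$.

Put $\mathbf n(\gamma)=(\cos\gamma,-\sin\gamma)^T$. Scale $\varphi,\psi$ so that $\mathbf v_0(\varphi)=\rho^m\mathbf b_0$ and $\mathbf v_\pi(\psi)=\rho^{m'}\mathbf b_\pi$, where
$$\mathbf b_0=\mathbf n(m\pi/2)+O(1/\rho),\qquad\mathbf b_\pi=\mathbf n(-m'\pi/2)+O(1/\rho).$$
The integral in (12) is $o(e^{x\tau})$. This, and the same formula started from $\pi$, prove (a) and (b).

Next,
$$\Delta=-\rho^{m+m'+1}\Big(\sin\pi\big(\rho+\tfrac{m+m'}2\big)+R(\rho)\Big), \tag{13}$$
where $R$ is the Fourier transform of a function in $L^2(-\pi,\pi)$ plus $O(e^{\pi\tau}/|\rho|)$. Thus $R=o(e^{\pi\tau})$, which proves (c). By the Plancherel–Pólya inequality, the maxima of $|R|$ on the discs $|\rho-\rho_n^0|\le1$ are square summable over large $n$.

Rouché's theorem shows that, for large $N$, the circle $\Gamma_N$ encloses exactly $N$ eigenvalues, and that $\rho_n:=\sqrt{\lambda_n}=\rho_n^0+o(1)$. Writing $\ell^2$ for square summable remainders, (13) and Cauchy's estimate give
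$$\rho_n=\rho_n^0+\ell^2,\qquad\Delta'(\lambda_n)=(-1)^n\frac\pi2\rho_n^{m+m'}(1+\ell^2).$$
At an eigenvalue, by (12),
$$Y(\pi,\rho_n)\mathbf b_0(\rho_n)=\gamma_n\mathbf b_\pi(\rho_n),\qquad\gamma_n=(-1)^{n-1}+\ell^2. \tag{14}$$
Hence $\beta(\lambda_n)=\rho_n^{m'-m}/\gamma_n$, and
$$\alpha_n=-\frac{\rho_n^{m'-m}}{\gamma_n\Delta'(\lambda_n)}=\frac2\pi n^{-2m}(1+\ell^2). \tag{15}$$
This proves (d). ∎

**Corollary 7.** Let $g$ be entire, with $g=O(|\rho|^Ce^{a\tau})$ for some $C$ and some $a<\pi$. If $g$ vanishes at all but finitely many eigenvalues, then $g=0$.

*Proof.* For a suitable polynomial $p\ne0$, the function $pg/\Delta$ is entire. By Proposition 6(c) it is a polynomial. It tends to zero along the points where the circles $\Gamma_N$ meet the negative axis, so it vanishes. ∎

**Proposition 8.** A problem is determined by its spectral data.

*Proof.* Let $L$ and $\tilde L$ have the same data. By (5) they have the same indices. Put $\Phi=\chi+M\varphi=-\psi/\Delta$. For $x\notin X\cup\tilde X$, the function
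$$\Phi\tilde\varphi-\varphi\tilde\Phi=\chi\tilde\varphi-\varphi\tilde\chi+(M-\tilde M)\varphi\tilde\varphi$$
is entire in $\lambda$. By Proposition 6 it is $O(1/|\rho|)$ on $\Gamma_N$, so it vanishes.

Fix $\lambda$ outside the spectrum. Differentiating $\Phi/\varphi=\tilde\Phi/\tilde\varphi$ in $x$ gives $\varphi^2=\tilde\varphi^2$. Since $\varphi$ and $\Phi$ have no common zero,
$$(\tilde\varphi,\tilde\Phi)=\epsilon(x)(\varphi,\Phi),$$
where $\epsilon=\pm1$ is locally constant off $X\cup\tilde X$.

Comparing the growth of solutions gives $\nu=\tilde\nu$. If $y$ is large at a pole, then both $t^\nu y$ and $t^\nu\epsilon y$ have nonzero limits there. So $\epsilon$ is constant.

The two equations therefore have the same solutions. Also $\tilde\varphi\in\mathbb C\varphi$ and $\tilde\psi\in\mathbb C\psi$ for every such $\lambda$. By coprimality, the factors do not depend on $\lambda$. ∎

## 6. Local solvability: proof of Theorem B(1)

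**Coordinates.** Fix a classical problem and choose $u$ as in Section 5. Then $q=\sigma'$ with $\sigma=u+\int_0^xu^2$. The derivative of $u\mapsto\sigma$ is the identity plus a Volterra operator, so this map is locally biholomorphic in $L^2$.

Let $\Omega$ be the local parameter space consisting of $u$ and the $(m+1)+(m'+1)$ free coefficients of $\mathbf b_0,\mathbf b_\pi$. The only redundancy is that a constant may be added to $\sigma$, with a corresponding change of the polynomials. So the classical problems are locally identified with the hypersurface $\int\sigma=\text{const}$ in $\Omega$.

By Cauchy's formula, each scalar coordinate of the spectral data is holomorphic on $\Omega$. The estimates of Section 5 are locally uniform. Hence the spectral map is holomorphic.

**The derivative is Fredholm of index zero.** Write the derivative as $(T_1,T_2)$. Here $T_1$ is the variation of $Q$ and $(\rho_n)_{n>N}$, and $T_2$ is the variation of $P$ and $(\log\alpha_n)_{n>N}$. The dimensions of its kernel and cokernel depend only on $T_1$ and on the restriction of $T_2$ to $\ker T_1$.

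On $\ker T_1$, the function $\delta\Delta/\Delta$ is entire. By (13) it tends to zero on $\Gamma_N$, so $\delta\Delta=0$. Then (15) gives $\delta\log\alpha_n=-\delta\log\gamma_n$. We may therefore replace $\alpha_n$ by $1/\gamma_n$ when computing the index.

Differentiate (14), using
$$\delta Y(\pi)=Y(\pi)\int_0^\pi Y^{-1}\Sigma Y\,\delta u\,dx .$$
By (12), the $L^2(0,\pi)$ norms of $Y(x,\rho_n)-e^{\rho_n^0xJ}$ are square summable. So are the corresponding errors in $Y(\pi,\rho_n)$ and $\partial_\rho Y(\pi,\rho_n)$. The variations and $\rho$-derivatives of $\mathbf b_0,\mathbf b_\pi$ are $O(1/n)$.

Put $\mathbf n=\mathbf n(m\pi/2)$, so that $\Sigma\mathbf n=(-1)^m\mathbf n$. Up to these errors, the differentiated equation is
$$\pi J\mathbf n\,\delta\rho_n-\mathbf n\,\delta\log\gamma_n=-(-1)^m\int_0^\pi e^{-2\rho_n^0xJ}\mathbf n\,\delta u\,dx .$$
Thus, modulo a Hilbert–Schmidt operator,
$$\delta\rho_n=\frac{(-1)^m}\pi\int_0^\pi\delta u\,\sin2\rho_n^0x\,dx,\qquad\delta\log\gamma_n=(-1)^m\int_0^\pi\delta u\,\cos2\rho_n^0x\,dx\qquad(n>N).$$

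The functions $e^{2i\omega x}$ with $\omega\in\rho_N^0+\mathbb Z$ form an orthogonal basis of $L^2(0,\pi)$. So the displayed operator on $\delta u$ is onto, and its kernel has dimension $2\rho_N^0+1=2N-1-m-m'$. We add the $m+m'+2$ boundary coefficients, subtract one for the hypersurface, and subtract the $2N$ coordinates of $P,Q$. The index is
$$(2N-1-m-m')+(m+m'+2)-1-2N=0 .$$

**Conclusion.** By the implicit function theorem, in suitable local coordinates the spectral map has the form $(z,\zeta)\mapsto(z,h(z,\zeta))$, with $\zeta$ and $h$ in the same space $\mathbb C^d$. By Proposition 8, $h(z,\cdot)$ is injective. An injective holomorphic map between open subsets of $\mathbb C^d$ has nonzero Jacobian. Hence the spectral map is locally biholomorphic. ∎

## 7. Global solvability

### Proof of Theorem A

By Propositions 6 and 8, only existence remains. Systems of principal parts can be multiplied by polynomials. If $S\in\mathcal S_{m,m'}$, then $(\lambda-\mu)S$ lies in $\mathcal S_{m-1,m'-1}$ when $\mu$ is a pole of $S$, and in $\mathcal S_{m-1,m'+1}$ otherwise.

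Call $S$ *realized* if it is the data of a problem. We claim that
$$S\text{ is realized}\iff(\lambda-\mu)S\text{ is realized}. \tag{16}$$
The forward implication is Lemma 5(b,c). Conversely, let $L$ have data $(\lambda-\mu)S$. The principal parts of $(M-c)/(\lambda-\mu)$ agree with $S$, except possibly for the residue at $\mu$. One value of $c$ makes that residue correct, and then $L_c$ realizes $S$.

Now let $S\in\mathcal S_{m,m'}$. Dividing by $\lambda-\mu$ and inserting a new pole at $\mu$ raises both indices by one. By (16) we may therefore assume $m,m'\ge-1$.

Fix any classical problem with these indices. Let $S^*$ be its data and $\lambda_n^*$ its eigenvalues. For large $N$, form $S_N$ from the principal parts of $S^*$ with $n\le N$ and those of $S$ with $n>N$. By (5), $S_N\to S^*$. So $S_N$ is realized for large $N$, by Theorem B(1).

For $p=\prod_{n\le N}(\lambda-\lambda_n)(\lambda-\lambda_n^*)$ we have $pS=pS_N$. Repeated use of (16) shows that $S$ is realized. ∎

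Thus the solution for arbitrary data is obtained from a small perturbation of a model problem by finitely many explicit Darboux transformations.

### Proof of Theorem B(2)

Let $L$ have indices $m,m'\ge-1$. At a point $a$, write
$$\varphi=A_a\theta+B_a\xi,\qquad\psi=\tilde A_a\theta+\tilde B_a\xi. \tag{17}$$

*At any pole $a$, infinitely many eigenfunctions are large.* If $0<a<\pi$, then $A_a\ne0$ by Proposition 6(b), and Corollary 7 applies. If $a=0$, then $A_0$ is a polynomial. It is nonzero, since otherwise $m=-\nu(0)-1\le-2$. If $a=\pi$, use $\tilde A_\pi$ in the same way.

*Changing one residue.* Let $\mu$ be a simple eigenvalue, and let $L'$ be the transform of $L$ by $\varphi(\cdot,\mu)$. By Lemma 5, the data of $L'_c$ differ from $S(L)$ only in the residue at $\mu$. That residue is a nonconstant affine function of $c$.

By Lemma 5(a) and two applications of (9), for almost every value of the residue the new order at each point $a$ is
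$$\begin{cases}\nu(a),&\varphi(\cdot,\mu)\text{ small at }a,\\ \max(\nu(a)-2,0),&\varphi(\cdot,\mu)\text{ large at }a.\end{cases}$$
No order increases. If there is a pole, a suitable choice of $\mu$ decreases $\sum_a\nu(a)$.

So finitely many steps lead from $S$ to some $S'\in\mathcal C$ that differs from $S$ only in the residues at a finite set $Z$. Starting from $S'$, change the residues at $Z$ one at a time. At each step almost every value keeps the problem classical. Since $\mathcal C$ is open, and hence measurable in these variables, Fubini's theorem completes the proof. ∎

## 8. Locating and counting the poles: proof of Theorem C

By the Paley–Wiener and Plancherel–Pólya theorems, every $g\in\mathcal B_a$ satisfies $g=o(|\rho|^me^{a\tau})$ and $(n^{-m}g(\lambda_n))\in\ell^2$. So $\langle\cdot,\cdot\rangle$ converges absolutely on $\mathcal B_a$. The space $\mathcal B_0$ consists of the polynomials of degree less than $m/2$.

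We will repeatedly use the following fact: if a meromorphic function is $o(1/|\lambda|)$ on $\Gamma_N$, then the sum of its residues inside $\Gamma_N$ tends to zero.

### Parts 1 and 2

Fix $a$ and omit the subscripts in (17). By (4), the functions $MA+\tilde A/\Delta$ and $MB+\tilde B/\Delta$ are entire. Proposition 6 gives
$$|A|\lesssim|\rho|^{m-\nu}e^{a\tau},\qquad|B|\lesssim|\rho|^{m+\nu+1}e^{a\tau},$$
and, on $\Gamma_N$,
$$|\tilde A/\Delta|\lesssim|\rho|^{-m-\nu-1}e^{-a\tau},\qquad|\tilde B/\Delta|\lesssim|\rho|^{-m+\nu}e^{-a\tau}.$$

Suppose $\nu\ge1$ and $0\le j<\nu/2$. Then $\lambda^jA\in\mathcal B_a$. It is nonzero, by Proposition 6(b) if $a>0$, and by Section 7 if $a=0$. For $g\in\mathcal B_a$, the function $g\lambda^j\tilde A/\Delta$ is $o(1/|\lambda|)$ on $\Gamma_N$. Therefore
$$\langle\lambda^jA_a,\,g\rangle=0\qquad(g\in\mathcal B_a,\ \ 0\le j<\nu(a)/2). \tag{18}$$
So the form is degenerate.

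Suppose $\nu=0$, and let $z$ lie outside the spectrum. Then
$$k_z(\lambda)=\frac{A(\lambda)B(z)-B(\lambda)A(z)}{\lambda-z}$$
belongs to $\mathcal B_a$. For $g\in\mathcal B_a$, the function
$$g(\lambda)\,\frac{\tilde A(\lambda)B(z)-\tilde B(\lambda)A(z)}{(\lambda-z)\Delta(\lambda)}$$
is $o(1/|\lambda|)$ on $\Gamma_N$. Its residue at $z$ is $g(z)$, because $\Delta=\tilde AB-\tilde BA$. Its other residues sum to $-\langle g,k_z\rangle$. Hence $\langle g,k_z\rangle=g(z)$, and the form is nondegenerate. This proves part 1.

Part 2 at $0$ is the case $a=0$. For the other endpoint, reflect the problem by $x\mapsto\pi-x$. Near the eigenvalues, (4) can be written as
$$\varphi=-\Delta\big(-\chi/\beta+(M/\beta^2)\psi\big).$$
So, up to a constant factor, the data of the reflected problem are the principal parts of $M/\beta^2$. Its matrix $G_0$ is therefore a nonzero multiple of $G_\pi$. ∎

### Part 3

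Let $S$ be real. By uniqueness, $L$ coincides with its complex conjugate. Hence $\varphi^\#=\pm\varphi$, and $A_a^\#$ is a constant multiple of $A_a$. By part 2, both endpoints are regular.

Let $\Pi$ be the space of families $g$ of germs at the eigenvalues, taken modulo $\Delta$, such that $(n^{-m}g(\lambda_n))\in\ell^2$. For large $n$, the eigenvalue $\lambda_n$ is real and $\alpha_n>0$. So $[\cdot,\cdot]$ makes $\Pi$ a Pontryagin space with $\kappa$ negative squares. Consider the $\#$-invariant subspaces
$$V_0=\mathcal B_0,\qquad V_\pi=\operatorname{span}\{\lambda^j/\beta:\ 0\le j<m'/2\},$$
$$V_*=\operatorname{span}\{\lambda^jA_a:\ a\in X,\ 0\le j<\nu(a)/2\},$$
and let $V$ be their sum.

**Step 1: the structure of $V$.** The Gram matrices of $V_0$ and $V_\pi$ are $G_0$ and $G_\pi$. By Corollary 7 and Proposition 6(b), the generators of $V_*$ are independent in $\Pi$. Thus
$$d:=\dim V_*=\sum_{a\in X}\lceil\nu(a)/2\rceil .$$
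Since the spaces $\mathcal B_a$ increase with $a$, (18) shows that $V_*$ is orthogonal to itself and to $V_0$.

For $g\in\mathcal B_a$ and $j<m'/2$, the function $g\lambda^j/\Delta$ is $o(1/|\lambda|)$ on $\Gamma_N$. Since $M/\beta=-1/\Delta$, it follows that $V_\pi$ is orthogonal to $V_0+V_*$.

**Step 2: the form is nonnegative on $V^\perp$.** Finitely supported elements are dense in $V^\perp$, because $V$ is finite-dimensional. Let $g$ be such an element. The functionals $\Lambda h=\langle g,h\rangle$ and $\Lambda^\#h=\langle g^\#,h\rangle$ vanish on $V$. Put
$$\mathcal K(x;\lambda,z)=\frac{W(\varphi(x,\lambda),\varphi(x,z))}{\lambda-z},\qquad E(x)=\Lambda_\lambda\Lambda^\#_z\,\mathcal K,\qquad y(x)=\Lambda\varphi(x,\cdot).$$
By (2), $E'=\pm|y|^2$ off $X$, with a sign independent of $g$. We examine $E$ at the endpoints and at the poles.

*At $0$.* The kernel $\mathcal K$ is a polynomial in $\lambda$ of degree less than $m/2$. So $E(0)=0$.

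*At a pole $a$.* Insert (17) into $\mathcal K$. By (2) and Lemma 1(a), the terms containing $\xi$ sum to $k_z(\lambda)$ plus integrals from $a$ of bounded functions. They are continuous at $a$. The remaining term is
$$A_a(\lambda)A_a(z)\sum_{j,k\ge0}\lambda^jz^kU_{jk}(x),\qquad U_{jk}'=\theta_j\theta_k .$$
Each $U_{jk}$ is a finite linear combination of Wronskians $W(\theta_i,\theta_l)$ with $i+l=j+k+1$.

If $j+k\ge\nu$, Lemma 1(a) gives $U_{jk}=\int_a^x\theta_j\theta_k$. These terms have a sum that is continuous at $a$. If $j+k<\nu$, then $j<\nu/2$ or $k<\nu/2$, so $\Lambda$ or $\Lambda^\#$ annihilates the term. Thus $E$ is continuous at $a$.

*At $\pi$.* Near the eigenvalues put $\omega=1/M$, so that $\psi/\beta=\varphi+\omega\chi$. Using $W(\varphi,\chi)=1$, we get
$$\frac{W(\psi(\pi,\lambda),\psi(\pi,z))}{(\lambda-z)\beta(\lambda)\beta(z)}=\mathcal K(\pi;\lambda,z)-\frac{\omega(\lambda)-\omega(z)}{\lambda-z}+\omega(\lambda)h_1+\omega(z)h_2,$$
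with $h_1,h_2$ holomorphic. As a function of $\lambda$, the left side lies in $V_\pi$. So $\Lambda_\lambda\Lambda_z^\#$ annihilates it, and it also annihilates the last two terms. By Cauchy's formula,
$$\Lambda_\lambda\,\frac{\omega(\lambda)-\omega(z)}{\lambda-z}=g(z)+\omega(z)h_3(z)$$
with $h_3$ holomorphic. Hence $E(\pi)=\Lambda^\#g=[g,g]$.

Together, these facts give
$$[g,g]=\pm\int_0^\pi|y|^2\,dx .$$
The sign is $+$, because $V^\perp$ has finite codimension and $\alpha_n>0$ for all large $n$.

**Step 3: counting.** The space $(V_0\oplus V_\pi)^\perp$ is nondegenerate and has $\kappa-\kappa_0-\kappa_\pi$ negative squares. It contains the $d$-dimensional subspace $V_*$, on which the form vanishes. Together with a dual subspace, $V_*$ spans a nondegenerate space of signature $(d,d)$. The orthogonal complement of that space in $(V_0\oplus V_\pi)^\perp$ lies in $V^\perp$, so it is nonnegative. Therefore $\kappa-\kappa_0-\kappa_\pi=d$.

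Finally, by uniqueness, a classical problem has real normalized coefficients exactly when its data are real. The last assertion of Theorem C now follows from parts 2 and 3. ∎
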